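\documentclass[11pt,reqno]{amsart}
\usepackage{bm,amssymb,enumitem}
\usepackage[margin=3cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tS}{\mathtt{S}}
\newcommand{\tJ}{\mathtt{J}}
\newcommand{\oJ}{\overline{\mathtt{J}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\br}{\bm{r}}
\newcommand{\bs}{\bm{s}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{The dimension of supersmooth spline spaces below degree $3r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Splines with mixed smoothness across the edges of a planar triangulation and supersmoothness at its vertices satisfy a combinatorial lower bound on their dimension, which Toshniwal and Villamizar showed to be exact in sufficiently large degree. We prove exactness in explicit ranges that reach below three times the order of smoothness and below twice the order of supersmoothness. In particular, Schumaker's formula for $C^r$-splines of degree $d$ holds on every triangulation for $d\geq 3r+2-\lfloor r/1000\rfloor$, so the known threshold $3r+1$ is not optimal for large $r$, even asymptotically. If no two adjacent edges are collinear, $d\geq(17r+14)/6$ suffices. We also give a triangulation on which the formula fails in degree $\lfloor 5r/2\rfloor$ for every $r\geq1$.
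\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
A bivariate spline is a function on a triangulated domain that is a polynomial of degree at most $d$ on each triangle and has prescribed smoothness across the edges. It is a \emph{superspline} if further derivatives agree at the vertices. Such functions underlie many finite elements and interpolation schemes \cite{LS}. A basic question is from which degree on the dimension of these spaces is determined by local data.

For $C^r$-splines, Schumaker \cite{Sch} gave a lower bound that depends only on the numbers of interior edges and vertices and on the number of slopes at each vertex. It is exact for $d\geq4r+1$ by Alfeld and Schumaker \cite{AS87}, and for $d\geq3r+2$ by Hong \cite{Hong}. Degree $3r+1$ was settled for $r=1$ in \cite{APS}, for triangulations without degenerate edges in \cite{AS90}, and recently in full by Wu and Deng \cite{WD2,WD3}. For $r=1$ this is optimal \cite{WD1,Potu}. In the other direction, Schenck, Stillman and Yuan \cite{SSY}, building on \cite{YS}, showed that the formula can fail for $d\leq(22r+7)/10$. To our knowledge no result valid on all triangulations has reached $d\leq3r$ for any $r\geq1$. For supersplines, Ibrahim and Schumaker \cite{IS} found the dimension when $d\geq3r+2$ and the supersmoothness disks do not overlap. For uniform supersmoothness $s$, this means $d\geq2s+1$.

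The homological approach of Billera \cite{Bil} and Schenck and Stillman \cite{SS} was extended to mixed smoothness across edges in \cite{GS,DiP,TD}. Toshniwal and Villamizar \cite{TV} extended it to arbitrary smoothness $\br$ at the edges and supersmoothness $\bs$ at the vertices. They proved a lower bound $L_d$, showed that it is exact for $d\gg0$, and asked from which degree on this holds.

Let $r$ and $s$ bound the entries of $\br$ and $\bs$. We prove in Theorem \ref{thm:main} that $L_d$ is exact on every triangulation if $d\geq3r+2$ and $3d\geq5s+2$, and also if $3r+2-r/1000\leq d\leq3r+1$ and $4d\geq7s$. If no two adjacent edges are collinear and $s\leq3r/2$, then $d\geq(17r+14)/6$ is enough. We also raise the range of known failures from $2.2r$ to $2.5r$. We do not determine the optimal threshold.

We work with functionals at the vertices and potentials on the triangles, and at one point we pass to an extreme vertex of a convex hull. These devices appear, for $d=3r+1$, in the work of Wu and Deng \cite{WD3}, who note that their construction does not apply directly at $d=3r$ because the potentials are no longer unique. Our main new tool is a differential operator attached to an edge and built from two Jacobi operators. It annihilates the essential part of every solution of the compatibility condition at that edge. We combine it with Wronskian estimates of the kind that are classical in Pad\'e approximation.

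Section \ref{sec:splines} recalls the lower bound, and Section \ref{sec:dual} describes its defect by functionals. Section \ref{sec:local} contains the analysis at edges and vertices. The main theorem is proved in Section \ref{sec:main}. Section \ref{sec:examples} gives examples where the bound is not attained, and Section \ref{sec:conclusion} lists what remains open.

\section{Superspline spaces and the lower bound}\label{sec:splines}
Let $\Delta$ be a finite triangulation of a closed polygonal disk in $\R^2$, with interior vertices $\Delta_0^\circ$ and interior edges $\Delta_1^\circ$. Fix integers $r_\tau\geq0$ for $\tau\in\Delta_1^\circ$ and $s_u\geq0$ for all vertices $u$.

\begin{definition}
The space $\calS_d^{\br,\bs}(\Delta)$ consists of the piecewise polynomials of degree at most $d$ that are $C^{r_\tau}$ across each $\tau\in\Delta_1^\circ$, and whose pieces at each vertex $u$ have the same derivatives at $u$ up to order $s_u$. If all $r_\tau$ and $s_u$ equal $r$, we write $\calS^r_d(\Delta)$.
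\end{definition}

Let $\tS$ be the homogeneous coordinate ring of the real projective plane. We use the same letter for a line and for a linear form defining it. Write $\ell_{uv}$ for the line through $u$ and $v$, and $\fm_u\subseteq\tS$ for the ideal of the point $u$. Following \cite{TV}, put
\[
\tJ(uv)=\langle\ell_{uv}^{r_{uv}+1}\rangle\cap\fm_u^{s_u+1}\cap\fm_v^{s_v+1},\qquad
\oJ(u)=\sum_{uv\in\Delta_1^\circ}\langle\ell_{uv}^{r_{uv}+1}\rangle\cap\fm_u^{s_u+1},
\]
\[
L_d=\binom{d+2}{2}+\sum_{\tau\in\Delta_1^\circ}\dim\tJ(\tau)_d-\sum_{u\in\Delta_0^\circ}\dim\oJ(u)_d .
\]
The terms are explicit. The dimension of $\tJ(uv)_d$ is the number of triples of non-negative integers with $a+b+c=d$, $c>r_{uv}$, $a+c>s_u$ and $b+c>s_v$. By \cite{GS},
\[
\dim\oJ(u)_d=\sum_{k=s_u+1}^d\min\Bigl\{k+1,\sum_\ell\max\{k-r_\ell,0\}\Bigr\},
\]
where $\ell$ runs over the lines carrying edges at $u$, and $r_\ell$ is the least $r_\tau$ among those edges on $\ell$. For $\calS^r_d(\Delta)$ the number $L_d$ is Schumaker's bound.

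The Euler characteristic formula of \cite[Section 4]{TV} is equivalent to
\begin{equation}\label{eq:defect}
\dim\calS_d^{\br,\bs}(\Delta)-L_d=\dim\operatorname{coker}\Bigl(\partial_1\colon\bigoplus_{\tau\in\Delta_1^\circ}\tJ(\tau)_d\to\bigoplus_{u\in\Delta_0^\circ}\oJ(u)_d\Bigr),
\end{equation}
where $\partial_1$ is the boundary map relative to $\partial\Delta$. The main result of \cite{TV} is that this cokernel vanishes for $d\gg0$.

\section{The defect as a space of functionals}\label{sec:dual}
\subsection{Functionals and leading forms}
Fix $d$, and integers $r\geq\max r_\tau$ and $s\geq\max s_u$. Put $R=r+1$. We identify $\kappa\in\tS_d^*$ with the form $\ell\mapsto\kappa(\ell^d)$ of degree $d$ on $\tS_1$. A point $u$ gives a linear form $\hat u$ on $\tS_1$ by evaluation. Define
\[
O_u(k)=(\fm_u^{k+1})_d^\perp,\qquad B(x,z)=\langle x^R,z^R\rangle_d^\perp,\qquad C(x,y,z)=\langle x^R,y^R,z^R\rangle_d^\perp .
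\]
Thus $O_u(k)$ consists of the multiples of $\hat u^{d-k}$. The least $k$ with $\kappa\in O_u(k)$ is the \emph{order} of $\kappa$ at $u$.

For $\kappa\in O_u(k)$, the \emph{leading form} in degree $k$ is the binary form $\kappa/\hat u^{d-k}$ modulo $\hat u$. It represents the functional induced on the forms of degree $k$ in local coordinates at $u$. It kills the multiples of $\ell_{uv}^R$ exactly when it is divisible by $\hat v^{k-r}$. Hence:
\begin{equation}\label{eq:three}
\text{if $k>3r/2$, no nonzero leading form kills the multiples of $\ell^R$ for three lines $\ell\ni u$.}
\end{equation}

In a triangle $\sigma=uvw$ we use the coordinates $x=\ell_{uw}$, $y=\ell_{vw}$, $z=\ell_{uv}$, and write $B(u,\sigma)=B(x,z)$ and $C(\sigma)=C(x,y,z)$. The monomial $x^ay^bz^c$ vanishes to order $a+c$ at $u$. It is \emph{central} if $a,b,c\leq r$. The \emph{central part} of $\kappa$ in $\sigma$ is the element of $C(\sigma)$ that agrees with $\kappa$ on the central monomials. Elements of $O_u(k)$ with $k<d-r$ have central part zero.

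\subsection{Cocycles and systems}
A \emph{cocycle} is a family of functionals $\lambda_u\in\tS_d^*$, zero at the boundary vertices, such that $\lambda_u-\lambda_v$ kills $\tJ(uv)_d$ for every interior edge. It is \emph{trivial} if $\lambda_u$ kills $\oJ(u)_d$ for all $u\in\Delta_0^\circ$. By \eqref{eq:defect}, the bound $L_d$ is exact if and only if every cocycle is trivial.

Extend $\Delta$ to a locally finite triangulation of $\R^2$. Put $\lambda_u=0$ and $s_u=0$ at the new vertices, and $r_\tau=r$ on the new edges and the old boundary edges. The cocycle condition then holds on every edge. Until Section \ref{sec:examples} we work in this extension.

\begin{lemma}\label{lem:potential}
Let $s<d-r$ and let $(\lambda_u)$ be a cocycle. There are functionals $\lambda_\sigma$, zero whenever $\lambda_u=0$ at all vertices of $\sigma$, such that
\[
\kappa_{u,\sigma}:=\lambda_u-\lambda_\sigma\in B(u,\sigma)+O_u(s_u)\qquad\text{for every vertex $u$ of every triangle $\sigma$.}
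\]
\end{lemma}
\begin{proof}
Say that $h=x^ay^bz^c$ \emph{constrains} $u$ if $a+c>s_u$ and $\max\{a,c\}>r$, and similarly for $v$ and $w$. We need $\lambda_\sigma(h)=\lambda_u(h)$ whenever $h$ constrains $u$. Suppose $h$ constrains both $u$ and $v$. If $c>r$, then $h\in\tJ(uv)$. Otherwise $a,b>r$ and $a+b\geq d-r>s_w$, so $h\in\tJ(uw)\cap\tJ(vw)$. In both cases $\lambda_u(h)=\lambda_v(h)$. So we may define $\lambda_\sigma(h)$ as the common value at the constrained vertices, and as zero if there are none.
\end{proof}

\begin{definition}
An \emph{$(r,k)$-system} is a family $\kappa_{u,\sigma}\in B(u,\sigma)+O_u(k)$, indexed by the \emph{corners} $(u,\sigma)$, such that
\begin{equation}\label{eq:edge}
\kappa_{u,\sigma}-\kappa_{u,\sigma'}=\kappa_{v,\sigma}-\kappa_{v,\sigma'}\qquad\text{whenever }\sigma\cap\sigma'=uv .
\end{equation}
A corner is \emph{$k$-tame} if $\kappa_{u,\sigma}\in C(\sigma)+O_u(k)$. An edge $uv\subset\sigma$ is \emph{$k$-tame} if $\kappa_{u,\sigma}-\kappa_{v,\sigma}\in O_u(k)+O_v(k)$. By \eqref{eq:edge} this does not depend on $\sigma$.
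\end{definition}

Lemma \ref{lem:potential} gives an $(r,k)$-system for every $k\geq s$. We may add an element of $C(\sigma)$ to the three functionals of $\sigma$, which amounts to changing $\lambda_\sigma$. We call this a \emph{shift}. Shifts preserve tameness and the memberships in Lemma \ref{lem:potential}.

In an $(r,k)$-system with $k<d-r$, \emph{an edge $uv\subset\sigma$ is $k$-tame if and only if $(u,\sigma)$ and $(v,\sigma)$ are $k$-tame and have the same central part.} Indeed, let the edge be tame and let $h=x^ay^bz^c$ with $a+c>k$. If $a>r$ or $c>r$, then $\kappa_{u,\sigma}(h)=0$. Otherwise $b+c>k$, so $\kappa_{u,\sigma}(h)=\kappa_{v,\sigma}(h)$, and this vanishes unless $h$ is central. The same holds at $v$, and the converse is clear.

\subsection{Degenerate edges and sectors}
An edge $uv$ with adjacent triangles $uvw$ and $uvw'$ is \emph{degenerate at $u$} if $w,u,w'$ are collinear. No edge is degenerate at both ends. A vertex is \emph{singular} if its edges lie on two lines. Then it has four edges, all degenerate at it, so its neighbours are nonsingular. Three consecutive edges that are degenerate at $u$ force $u$ to be singular.

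At a nonsingular vertex $u$, the edges that are nondegenerate at $u$ cut the star into \emph{sectors}. A sector consists of triangles $\sigma_i=uv_{i-1}v_i$, $1\leq i\leq j$, where $j\leq3$ and $v_i$ is on the ray from $u$ opposite to $v_{i-2}$. Its angle is less than, equal to, or greater than $\pi$ for $j=1,2,3$ respectively. All its corners at $u$ have the same two lines. We write $\sigma_0=uv_{-1}v_0$ and $\sigma_{j+1}=uv_jv_{j+1}$ for the adjacent triangles.

\begin{lemma}\label{lem:stress}
Let $5k+2\leq3d$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $v_1,\dots,v_t$ be neighbours of $u$, with $1\leq t\leq5$. If nonzero functionals $\eta_i\in O_u(k)\cap O_{v_i}(k)$ have sum zero, then $t\geq4$ and the $v_i$ are collinear.
\item Let $(\lambda_\sigma)$ be a finitely supported family with $\lambda_\sigma-\lambda_{\sigma'}\in O_u(k)\cap O_v(k)$ whenever $\sigma\cap\sigma'=uv$. Then all $\lambda_\sigma$ vanish.
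\end{enumerate}
\end{lemma}
\begin{proof}
(a) Put $m=d-k$ and $e=d-2m$. Then $e\geq0$, since $\hat u^m\hat v_1^m$ divides $\eta_1$, and $m\geq2e+2$ by hypothesis. The quotients $\eta_i/\hat u^m$ are functionals on $\tS_{m+e}$ of order at most $e$ at $v_i$.

Suppose that no line through $v_1$ contains three of the other points. Then a product $Q$ of two lines vanishes at $v_2,\dots,v_t$ but not at $v_1$. The space $Q^{e+1}\tS_{m-e-2}$ is killed by $\eta_i/\hat u^m$ for $i\geq2$. It maps onto the $e$-jets at $v_1$, because $m-e-2\geq e$. So $\eta_1=0$, a contradiction. Thus every $v_i$ lies on a line containing at least four of the points, and any two such lines coincide.

(b) Consider the finite graph of edges with a nonzero difference, and suppose it is not empty. The oriented differences around a vertex add up to zero. By (a), each vertex has degree at least $6$, or has degree $4$ or $5$ and carries an angle greater than $\pi$. We use the angle count familiar from pointed graphs \cite{RSS}. Take a component with $f_0$ vertices and $f_1$ edges, and let $p$ of its vertices have degree $4$ or $5$. Each of its $f_1-f_0+1$ bounded faces has at least three angles less than $\pi$. Counting all $2f_1$ angles gives $2f_1\geq3(f_1-f_0+1)+p$, that is, $f_1\leq3f_0-p-3$. The degrees give $2f_1\geq6f_0-2p$, a contradiction.
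\end{proof}

\section{Functionals at edges and vertices}\label{sec:local}
Put $E=\max\{3r+1-d,-1\}$ and $E^+=\max\{E,0\}$, so that $d-R\geq2r-E$.

\subsection{The operator of an edge}
Consider an $(r,k)$-system for which $M=d-k-1$ satisfies
\begin{equation}\label{eq:M}
r+E^+\leq M\leq\min\{d/2,\,2r+1\}.
\end{equation}
Let $\sigma=uvw$ and $\sigma'=uvw'$. Let $x,y,z$ be the coordinates of $\sigma$, and put $x'=\ell_{uw'}$ and $y'=\ell_{vw'}$. Abbreviate
\[
\kappa=\kappa_{u,\sigma},\quad\kappa'=\kappa_{u,\sigma'},\quad\chi=\kappa_{v,\sigma},\quad\chi'=\kappa_{v,\sigma'},\qquad\text{so that }\kappa-\kappa'=\chi-\chi'.
\]
We set $z=1$ and identify $\tS_d$ with $\R[x,y]_{\leq d}$. After scaling, $x'=x-1$ if the edge is nondegenerate at $u$, and $y'=y-1$ if it is nondegenerate at $v$.

The space $O_u(k)$ is the annihilator of the polynomials $h$ with $\deg_yh\leq M$. For such $h$ we have $\kappa(h)=0$ if $x^R\mid h$ or $\deg h\leq2r-E$. The same holds for $\kappa'$ with $x'$ in place of $x$. It holds for $\chi$ and $\chi'$ with $y$ and $y'$ when $\deg_xh\leq M$.

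The Jacobi operator $D_x=x(x-1)\partial_x^2-r(2x-1)\partial_x+(r+\frac12)^2$ is invariant under $x\mapsto1-x$, and
\[
D_xx^i=(i-r-\tfrac12)^2x^i-i(i-R)x^{i-1}.
\]
So it preserves degrees, the multiples of $x^R$, and the multiples of $(x-1)^R$. For $0\leq n\leq r$ it has monic eigenpolynomials $a_n\in\langle x^R\rangle$ and $a_n'\in\langle(x-1)^R\rangle$ of degree $R+n$ and eigenvalue $(n+\frac12)^2$. They are distinct, since $R+n<2R$. Thus
\[
b_n=a_n-a_n'
\]
is an eigenpolynomial of smaller degree with the same eigenvalue, which forces $\deg b_n=r-n$.

\begin{lemma}\label{lem:sep}
Let $uv$ be nondegenerate at $u$. Suppose that $\chi-\chi'\in B(z,\ell)+O_v(k)$, where $\ell$ is $y$ or $y'$. Then there are $F\in C(x,\ell,z)$ and $F'\in C(x',\ell,z)$ with
\[
\kappa-F,\ \kappa'-F'\in O_u(k+E^+),\qquad\chi-\chi'-F+F'\in O_v(k).
\]
\end{lemma}
\begin{proof}
Use $\ell$ as the second affine coordinate. Let $R\leq j\leq M-E^+$ and $0\leq n\leq r$. If $r-n+j\leq2r-E$, then $\kappa(b_n\ell^j)=0$. Otherwise $R+n\leq j+E\leq M$, and
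\[
\kappa(b_n\ell^j)=-\kappa(a_n'\ell^j)=-(\kappa'+\chi-\chi')(a_n'\ell^j)=0 .
\]
Hence $\kappa$ kills every monomial $x^a\ell^bz^c$ with $b\leq M-E^+$, except possibly those with $a,b,c\leq r$. Let $F\in C(x,\ell,z)$ agree with $\kappa$ on the latter. Then $\kappa-F\in O_u(k+E^+)$. The same argument gives $F'$.

The functional $\chi-\chi'-F+F'$ lies in $O_u(k+E^+)$, so it kills the monomials with $b\leq r$. It lies in $B(z,\ell)+O_v(k)$, so it kills those with $b>r$ and $a\leq M$. Thus it lies in $O_v(k)$.
\end{proof}

The hypothesis is automatic when $y=y'$, which gives the following.

\begin{corollary}\label{cor:deg}
If $uv$ is degenerate at $v$, then both corners at $u$ are $(k+E^+)$-tame, and $\chi-\chi'\equiv F-F'$ modulo $O_v(k)$, where $F$ and $F'$ are the central parts of $\kappa$ and $\kappa'$.
\end{corollary}

Now let $uv$ be nondegenerate at both ends. Its \emph{operator} is $P=1$ if $E=-1$, and otherwise
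\[
P=(D_x-D_y)\prod_{j=1}^E\bigl((D_x-D_y)^2-2j^2(D_x+D_y)+j^4\bigr).
\]
It kills every joint eigenpolynomial with eigenvalues $(n+\frac12)^2$ and $(l+\frac12)^2$ for which $|n-l|\leq E$. For $E\geq0$ it has degree $N=2E+1$ in $D_x,D_y$. It then acts on $\tS_d$ as a homogeneous differential operator of order $2N$. It preserves bounds on $\deg_y$, the multiples of $x^R$ and the multiples of $z^R$.

\begin{lemma}\label{lem:band}
If $uv$ is nondegenerate at both ends, then $\kappa\circ P\in O_u(k)$.
\end{lemma}
\begin{proof}
We must show that $\kappa(Ph)=0$ when $\deg_yh\leq M$. This is clear if $x^R\mid h$. So we may take $h=b_n(x)b_l(y)$, or $h=b_n(x)a_l(y)$ with $R+l\leq M$. These are eigenpolynomials of $P$, so it suffices to show that $\kappa(h)=0$ when $|n-l|>E$.

In that case $b_n(x)b_l(y)$ has degree at most $2r-E$, and so has $b_n(x)a_l(y)$ if $n-l>E$. There remains $h=b_n(x)a_l(y)$ with $l>n$ and $l-n>E$. Then $R+n\leq M$. Writing the factor in $x$ first, we get
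\[
\kappa(b_na_l)=-\kappa(a_n'a_l)=-(\kappa'+\chi-\chi')(a_n'a_l)=\chi'(a_n'a_l)=\chi'(a_n'b_l)+\chi'(a_n'a_l')=0,
\]
because $a_n'b_l$ has degree $2r+1+n-l\leq2r-E$. All these products have degree at most $2M\leq d$.
\end{proof}

At the other points of the line $x$, the operator behaves in the opposite way.

\begin{lemma}\label{lem:inj}
Let $E\geq0$, $2r+2N\leq d$ and $t\geq3r/2$. Let $\ell$ be a line containing neither $u$ nor $v$, and let $p=x\cap\ell$. If $\psi\in B(x,\ell)+O_p(t)$ and $\psi\circ P\in O_p(t)$, then $\psi\in O_p(t)$.
\end{lemma}
\begin{proof}
Write $p=(0,y_0)$. Suppose that $\psi$ has order $t'>t$ at $p$, so that $t'\leq2r$. Its leading form kills the multiples of $x^R$ and of $\ell^R$.

If $y_0\notin\{0,1\}$, then $P$ lowers the order of vanishing at $p$ by at most $2N$. Its leading part $P_0$ is a nonzero multiple of $\partial_y^{2N}$, which is surjective on forms in $x$ and $y-y_0$.

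If $y_0\in\{0,1\}$, we may assume $y_0=0$ by symmetry. Then $P$ lowers the order by at most $N$, and its leading part is $P_0=X^N$, where
\[
X(x^iy^j)=-i(i-R)x^{i-1}y^j+j(j-R)x^iy^{j-1}.
\]
By triangularity, $X$ maps $\langle y^{R+1}\rangle_{n+1}$ onto $\langle y^R\rangle_n$ for every $n$.

In both cases the image of $P_0$ contains all forms of degree $t'$ divisible by $(y-y_0)^R$. Since $t'+2N\leq d$ and $\psi\circ P\in O_p(t)$, the leading form of $\psi$ kills this image. The lines $x$, $\ell$ and $y-y_0$ are distinct, because the last one contains $v$. This contradicts \eqref{eq:three}.
\end{proof}

\subsection{Two Wronskian estimates at a vertex}
\begin{lemma}\label{lem:indep}
Let $E,\delta\geq0$. Let $x,z$ be two lines through $u$, and let $\ell_1,\dots,\ell_n$ be distinct lines not containing $u$. Suppose that $F_i$ kills $\langle x^R,z^R,\ell_i^{R+\delta}\rangle_d$, and that $\sum F_i\in O_u(k)$ with
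\[
r\leq k\leq2r-n(E+\delta)-\tbinom n2 .
\]
Then all $F_i$ vanish.
\end{lemma}
\begin{proof}
Use $x,z$ as affine coordinates centred at $u$, and normalize $\ell_i(u)=1$. For a polynomial $f$ of degree less than $E+\delta$, consider the functional sending $h$ to the coefficient of $x^rz^r$ in the power series $hf\ell_i^{-R-\delta}$. It kills $\langle x^R,z^R,\ell_i^{R+\delta}\rangle_d$, and it is nonzero if $f\neq0$. The annihilator of this ideal has dimension $\binom{E+\delta+1}2$, so $F_i$ arises in this way from some $f_i$. The hypothesis says that $\sum f_i\ell_i^{-R-\delta}$ vanishes to order at least $2r-k$ at the origin.

Discard the terms with $f_i=0$, and suppose that $n\geq1$ terms remain. On a general line through $u$ they become functions $g_i(\xi)(1-c_i\xi)^{-R-\delta}$, with distinct $c_i$ and $0\leq\deg g_i<E+\delta\leq r$. Their poles show that they are linearly independent. Their Wronskian is $\prod(1-c_i\xi)^{-R-\delta-n+1}$ times a nonzero polynomial of degree at most $n(E+\delta-1)+\binom n2$. But it vanishes to order at least $2r-k-n+1$ at $\xi=0$, which is larger.
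\end{proof}

\begin{lemma}\label{lem:wron}
In an $(r,k_0)$-system with $k_0\geq\lfloor3r/2\rfloor$, consider a sector $\sigma_1,\dots,\sigma_j$ at $u$, and put $\kappa_i=\kappa_{u,\sigma_i}$. If $j=2$, assume that $u$ does not have degree four. Suppose that
\[
\kappa_1-\kappa_j\in O_u(k_0),\qquad\hat v_0^m\mid\kappa_0-\kappa_1,\qquad\hat v_j^m\mid\kappa_j-\kappa_{j+1},
\]
where $m\geq r+2$ and $k_0+2m\geq4r+6$. Then $\kappa_1\in O_u(k_0)$.
\end{lemma}
\begin{proof}
Suppose that $\kappa_1$ has order $k>k_0$, and put $q=k-r$. Then $3q>k$ and $m+q>k$. If $\kappa_0$ had order $k'>k$, its leading form would be divisible by $\hat v_0^m\hat v_{-1}^{k'-r}$, which is impossible since $m>r$. So $\kappa_0\in O_u(k)$, and likewise $\kappa_{j+1}\in O_u(k)$.

Let $f_-,f,f_+$ be the leading forms in degree $k$ of $\kappa_0,\kappa_1,\kappa_{j+1}$. Let $p_i\in\mathbb P^1$ be the zero of $\hat v_i$ modulo $\hat u$. Then $p_j=p_1$ for odd $j$, and $p_j=p_0$ for $j=2$. Also $p_{-1},p_{j+1}\notin\{p_0,p_1\}$. The orders of vanishing are at least as follows:
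\[
\begin{array}{lll}
f\colon\ q\text{ at }p_0,p_1; & f_-\colon\ q\text{ at }p_0,p_{-1}; & f_+\colon\ q\text{ at }p_j,p_{j+1};\\[2pt]
& f-f_-\colon\ m\text{ at }p_0; & f-f_+\colon\ m\text{ at }p_j .
\end{array}
\]
Since $3q>k$ and $m+q>k$, neither $f_-$ nor $f_+$ is a multiple of $f$.

Let $W$ be the span of the three forms, of dimension $\rho\in\{2,3\}$. Its Wronskian is a nonzero form of degree $\rho(k-\rho+1)$. If linearly independent elements of $W$ vanish to orders $\alpha_i$ at a point, the Wronskian vanishes there to order at least $\sum\alpha_i-\binom\rho2$.

If $\rho=3$, the points $p_0,p_1$ contribute orders $q,q,m,m$, and $p_{-1},p_{j+1}$ contribute $q,q$. So $4q+2m\leq3(k-2)+12$, that is, $k+2m\leq4r+6$. This contradicts the hypothesis.

If $\rho=2$, then all of $W$ vanishes to order $q$ at $p_0$ and at $p_j$. For odd $j$ this gives $f_-$ three zeros of order $q$, which is impossible. For $j=2$ we have $p_{-1}\neq p_3$, since otherwise $v_{-1}=v_3$ and $u$ has degree four. Then $p_0$ contributes $q,m$, and each of $p_1,p_{-1},p_3$ contributes $q$. So $4q+m\leq2(k-1)+4$, that is, $2k+m\leq4r+2$. But $2k\geq3r+1$ and $m\geq r+2$.
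\end{proof}

\subsection{Propagation of tameness}
In this subsection we consider an $(r,k)$-system with
\begin{equation}\label{eq:H}
E\geq0,\qquad 3r/2\leq k\leq2r-21(E+1).
\end{equation}
These inequalities imply \eqref{eq:M}, $k+E<d-r$ and $2r+2N\leq d$.

\begin{lemma}\label{lem:sector}
Let $u$ be nonsingular, and let $\sigma_i=uv_{i-1}v_i$, $i\geq1$, be consecutive triangles at $u$. Let $\ell$ be a line through $v_0$ containing neither $u$ nor $v_1$. Suppose that
\[
0\neq G\in C(\ell_{uv_0},\ell,\ell_{uv_1}),\qquad\kappa_{u,\sigma_1}-G\in C(\sigma_1)+O_u(k+E).
\]
Then $\sigma_1,\sigma_2,\sigma_3$ form a sector and $v_3\in\ell$.
\end{lemma}
\begin{proof}
Let $j\geq1$ be least such that $uv_j$ is nondegenerate at $u$. Then $j\leq3$. Applying Corollary \ref{cor:deg} to the edges $uv_i$ with $0<i<j$ gives
\[
\kappa_{u,\sigma_j}\equiv G+G_1+\dots+G_j\pmod{O_u(k+E)},\qquad G_i\in C(\sigma_i).
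\]
The line $\ell$ does not contain $v_1$. If $j\geq2$, it does not contain $v_2$ either, because $v_2$ is opposite to $v_0$. So $\ell$ differs from each of the lines $\ell_{v_{i-1}v_i}$, $i\leq j$. When applying Lemma \ref{lem:indep} we merge the $G_i$ for which these lines coincide.

If $uv_j$ is degenerate at $v_j$, then $(u,\sigma_j)$ is $(k+E)$-tame by Corollary \ref{cor:deg}. Lemma \ref{lem:indep} with $\delta=0$ then gives $G=0$, a contradiction.

So $uv_j$ is nondegenerate at both ends. Let $P$ be its operator, with $\sigma=\sigma_j$. By Lemma \ref{lem:band},
\[
G\circ P+\textstyle\sum_iG_i\circ P\in O_u(k+E).
\]
Lemma \ref{lem:indep} applies with $n\leq4$ and $\delta=2N=4E+2$, because $2r-k-E\geq20E+21$. Hence $G\circ P=0$. If $v_j\notin\ell$, Lemma \ref{lem:inj} gives $G\in O_p(k)$, where $p=\ell\cap\ell_{uv_{j-1}}$. But $p$ is a vertex of the triangle formed by the three lines of $G$, and $k<d-r$, so again $G=0$.

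Thus $v_j\in\ell$, which forces $j=3$. Finally $uv_0$ is nondegenerate at $u$, since $u$ is nonsingular.
\end{proof}

\begin{proposition}\label{prop:prop}
Let $u$ be nonsingular, and let $uv\subset\sigma$ be nondegenerate at $v$. If $(u,\sigma)$ is $k$-tame, then $uv$ is $(k+E)$-tame.
\end{proposition}
\begin{proof}
We use the notation of Lemma \ref{lem:sep}. After a shift, $\kappa\in O_u(k)$, so that $\kappa-\kappa'\in B(z,x')+O_u(k)$. Apply Lemma \ref{lem:sep} with $u$ and $v$ interchanged. It gives $F\in C(x',y,z)$ with
\[
\chi-F\in O_v(k+E),\qquad\kappa'+F\in C(\sigma')+O_u(k).
\]
It suffices to show that $F=0$, so suppose not.

Apply Lemma \ref{lem:sector} at $u$, with $\sigma_1=\sigma'$, $v_0=v$ and $\ell=y$. It shows that $uv$ is nondegenerate at $u$, and that $x'\cap y$ lies on the ray from $u$ opposite to $w'$. Now apply it at $v$, with $\sigma_1=\sigma$, $v_0=u$ and $\ell=x'$. It shows that $x'\cap y$ lies on the ray from $v$ opposite to $w$. These two open rays are on different sides of the line $z$, a contradiction.
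\end{proof}

\section{Exactness of the lower bound on triangulations}\label{sec:main}
We first show that tameness is all that is needed.

\begin{proposition}\label{prop:finish}
Let $s\leq k_0\leq k<d-r$ and $5k+2\leq3d$, where $k_0$ satisfies \eqref{eq:M}. Consider the system of a cocycle. If all corners at nonsingular vertices and all edges between nonsingular vertices are $k$-tame, then the cocycle is trivial.
\end{proposition}
\begin{proof}
In each triangle, the corners at nonsingular vertices have the same central part. After shifts we thus have $\kappa_{u,\sigma}\in O_u(k)$ for all nonsingular $u$, and $(\lambda_\sigma)$ is still finitely supported. At a singular vertex $u$, Corollary \ref{cor:deg} shows that the $\kappa_{u,\sigma}$ agree modulo $O_u(k_0)$. By \eqref{eq:edge} and Lemma \ref{lem:stress}(b), all $\lambda_\sigma$ vanish. So $\lambda_u\in B(u,\sigma)+O_u(s_u)$ at every corner, and $\lambda_u\in O_u(k)$ if $u$ is nonsingular.

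Let $u\in\Delta_0^\circ$ and $uv\subset\sigma$. We must show that $\lambda_u$ kills $h=x^ay^bz^c$ whenever $c>r_{uv}$ and $a+c>s_u$. This is clear if $a>r$ or $c>r$. Otherwise $b+c\geq d-r>s_v$, so $h\in\tJ(uv)$ and $\lambda_u(h)=\lambda_v(h)$. If $b>r$, then $\lambda_v(h)=0$. If $b\leq r$, then $h$ is central. One of $u,v$ is nonsingular, and its functional kills $h$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Delta\subseteq\R^2$ be a triangulation of a disk, and let $r_\tau\leq r$ and $s_u\leq s$ for all $\tau$ and $u$. Then $\dim\calS_d^{\br,\bs}(\Delta)=L_d$ in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $d\geq3r+2$ and $3d\geq5s+2$;
\item $3r+2-r/1000\leq d\leq3r+1$ and $4d\geq7s$;
\item $6d\geq17r+14$, $2s\leq3r$, and no two edges of $\Delta$ with a common vertex are collinear.
\end{enumerate}
\end{theorem}

In each case we take the system of a cocycle and verify the hypotheses of Proposition \ref{prop:finish}.

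\begin{proof}[Proof of \textup{(i)}]
Increase $r$ so that $3r+2\leq d\leq3r+4$. Take $k_0=k=\lfloor(3d-2)/5\rfloor\geq s$. Then $(2d-3)/5\leq M\leq(2d+1)/5$, which gives \eqref{eq:M} and $k<d-r$. Here $E=-1$, $P=1$ and $C(\sigma)=0$. The first corner of a sector at $u$ lies in $O_u(k)$, by Lemma \ref{lem:band} or Corollary \ref{cor:deg}. By Corollary \ref{cor:deg}, so do the other corners of the sector. Hence Proposition \ref{prop:finish} applies.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Here $1\leq E+1\leq r/1000$. Put
\[
k_0=\lfloor4d/7\rfloor\geq s,\qquad k_1=k_0+E,\qquad k_2=k_0+17(E+1).
\]
Then $1.71r\leq k_0\leq1.715r$ and $k_2+2E\leq1.734r$. So every $k$ with $k_0\leq k\leq k_2+2E$ satisfies \eqref{eq:H} and $5k+2\leq3d$. We start from the $(r,k_0)$-system of the cocycle.

\smallskip\noindent
\emph{Step 1. A $k_2$-tame corner at a nonsingular vertex $u$ is $k_1$-tame.}
Shift so that all $\kappa_{u,\sigma}$ have central part zero. Let $\sigma_1,\dots,\sigma_j$ be the sector of the corner, and put $\kappa_i=\kappa_{u,\sigma_i}$. By Proposition \ref{prop:prop}, the at most two inner edges of the sector are $(k_2+2E)$-tame. So the corners at their other ends have central part zero. By Corollary \ref{cor:deg}, the functionals $\kappa_1,\dots,\kappa_j$ agree modulo $O_u(k_0)$. In particular they all lie in $O_u(k_2)$.

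If $uv_0$ is degenerate at $v_0$, or $uv_j$ at $v_j$, Corollary \ref{cor:deg} gives the claim. Otherwise both edges are $(k_2+E)$-tame by Proposition \ref{prop:prop}. Then \eqref{eq:edge} shows that $\hat v_0^m\mid\kappa_0-\kappa_1$ and $\hat v_j^m\mid\kappa_j-\kappa_{j+1}$, where $m=d-k_2-2E\geq1.26r$. Lemma \ref{lem:wron} gives $\kappa_1\in O_u(k_0)$, unless $j=2$ and $u$ has degree four.

In that last case the fourth edge is degenerate at $u$, and it is $(k_2+2E)$-tame by Proposition \ref{prop:prop}. The four neighbours of $u$ are not collinear, so Lemma \ref{lem:stress}(a) shows that the four differences $\kappa_i-\kappa_{i+1}$ vanish. Thus $\kappa_0=\kappa_1$, and $\kappa_1\in O_u(k_0)$ by \eqref{eq:three}.

\smallskip\noindent
\emph{Step 2. Wild vertices.}
Call a nonsingular vertex \emph{wild} if one of its corners is not $k_1$-tame. There are finitely many wild vertices, since the system is finitely supported. Let $u$ be nonsingular and let $uv$ be an edge. If $uv$ is degenerate at $v$, both adjacent corners at $u$ are $k_1$-tame. If not, and one of them is $k_1$-tame, then all four corners along $uv$ are $k_1$-tame, by Proposition \ref{prop:prop} and Step 1.

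It follows that no corner at a wild vertex $u$ is $k_1$-tame. Moreover, every edge $uv$ that is nondegenerate at $u$ is nondegenerate at $v$, and $v$ is wild.

Suppose that wild vertices exist, and let $u$ be an extreme point of their convex hull. The edges that are nondegenerate at $u$ point into an open half-plane. So $u$ has a sector $\sigma_1,\sigma_2,\sigma_3$ of angle greater than $\pi$. The edges $uv_0$ and $uv_3$ are nondegenerate at both ends, and $v_3$ is wild.

\smallskip\noindent
\emph{Step 3. There are no wild vertices.}
The edges $uv_1$ and $uv_2$ are degenerate at $u$. So $v_1$ and $v_2$ are nonsingular, and their corners in the sector are $k_1$-tame. The edge $v_1v_2$ is nondegenerate at one of its ends, so it is tame by Proposition \ref{prop:prop}. We can therefore shift so that all four corners at $v_1$ and $v_2$ in the sector have central part zero. By Corollary \ref{cor:deg}, $\kappa_{u,\sigma_1}-\kappa_{u,\sigma_3}\in O_u(k_0)$.

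Let $P$ be the operator of $uv_0$, with $\sigma=\sigma_1$. Lemma \ref{lem:band} gives
\begin{equation}\label{eq:seed}
\kappa_{u,\sigma_3}\circ P\in O_u(k_0).
\end{equation}
Now compose \emph{all} functionals of the system with $P$. Since $P$ has order $4E+2$, the result is an $(r',k')$-system in the same degree $d$, with
\[
r'=r+4E+2,\qquad k'=k_0+4E+2,\qquad E'=3r'+1-d=13E+6 .
\]
It satisfies \eqref{eq:H}, because $k'\geq1.71r\geq3r'/2$ and
\[
2r'-k'\geq0.285r\geq273(E+1)\geq21(E'+1).
\]
By \eqref{eq:seed}, its corner $(u,\sigma_3)$ is $k'$-tame with central part zero. By Proposition \ref{prop:prop}, its edge $uv_3$ is $(k'+E')$-tame. Since $k'+E'\leq k_2$, we obtain
\[
\kappa_{v_3,\sigma_3}\circ P\in O_{v_3}(k_2).
\]
The point $v_3$ lies on $x=\ell_{uv_1}$. The line $\ell=\ell_{v_2v_3}$ meets $z=\ell_{uv_0}$ at $v_2$, so it contains neither $u$ nor $v_0$. Lemma \ref{lem:inj} gives $\kappa_{v_3,\sigma_3}\in O_{v_3}(k_2)$. By Step 1 this corner is $k_1$-tame, although $v_3$ is wild. This is a contradiction.

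\smallskip
So all corners at nonsingular vertices are $k_1$-tame. By Proposition \ref{prop:prop}, all edges between such vertices are $(k_1+E)$-tame, and Proposition \ref{prop:finish} applies with $k=k_1+E$.
\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
By (i) we may assume $E\geq0$. Choose the extension of $\Delta$ so that every new edge has a new endpoint and the new vertices are in general position. Then no edge is degenerate. Put $k_0=k=\lfloor3r/2\rfloor\geq s$. The hypothesis gives $2r-k\geq3E+4$, which implies \eqref{eq:M}, and it gives $5k+2\leq3d$.

Edges far from $\Delta$ are $k$-tame. So it suffices to show that if the edge $vw$ of $\sigma=uvw$ is $k$-tame, then so are $uv$ and $uw$. Let $\sigma'=uvw'$ and $\sigma''=uwv'$ be the adjacent triangles. Shift so that $\kappa_{v,\sigma}\in O_v(k)$ and $\kappa_{w,\sigma}\in O_w(k)$.

Lemma \ref{lem:sep} at $uv$ gives $F\in C(x,\ell_{vw'},z)$ with
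\[
\kappa_{u,\sigma}-F\in O_u(k+E),\qquad\kappa_{u,\sigma}-\kappa_{u,\sigma'}-F\in C(\sigma')+O_v(k).
\]
At $uw$ it gives $G\in C(x,\ell_{wv'},z)$ with the analogous properties. The lines $\ell_{vw'}$ and $\ell_{wv'}$ are distinct, and $F-G\in O_u(k+E)$. So $F=G=0$ by Lemma \ref{lem:indep}.

After shifts in $\sigma'$ and $\sigma''$, we have $\hat v^m\mid\kappa_{u,\sigma}-\kappa_{u,\sigma'}$ and $\hat w^m\mid\kappa_{u,\sigma}-\kappa_{u,\sigma''}$, where $m=d-k\geq r+2$. Since $k+2m=6r+2-2E-k\geq4r+6$, Lemma \ref{lem:wron} gives $\kappa_{u,\sigma}\in O_u(k)$. Hence $uv$ and $uw$ are $k$-tame.
\end{proof}

Taking $r_\tau=s_u=r$ gives the following statement for classical splines.

\begin{corollary}\label{cor:classical}
Schumaker's lower bound equals $\dim\calS_d^r(\Delta)$ for every triangulation $\Delta$ of a disk and every $d\geq3r+2-\lfloor r/1000\rfloor$. In particular it is exact in degree $3r$ for all $r\geq2000$. If no two adjacent edges are collinear, it is exact for $d\geq(17r+14)/6$, which includes degree $3r$ for all $r\geq14$.
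\end{corollary}

\section{Examples}\label{sec:examples}
\begin{example}[Failure in degree $\lfloor5r/2\rfloor$]\label{ex:r}
We take the ten-triangle complex of Yuan and Stillman \cite{YS}, in a position with one more collinearity. Let
\[
o=(0,2),\quad c=(0,1),\quad q_1=(-3,-1),\quad q_3=(3,-1),\quad p_i=(2i-4,0)\quad(0\leq i\leq4).
\]
The triangles of $\Delta$ are $p_1op_0$, $p_1p_0q_1$, $p_1q_1p_2$, $p_1p_2c$, $p_1co$, and their mirror images in the vertical axis. The interior vertices are $p_1$, $c$ and $p_3$. Every edge joining one of them to the boundary lies on the horizontal axis or on one of the lines $op_1$, $op_2$, $op_3$.

Let $r\geq1$, $j=\lfloor r/2\rfloor$ and $d=2r+j=\lfloor5r/2\rfloor$, and put
\[
F=\hat o^{\,r}(\hat p_1\hat p_2\hat p_3)^j\,\hat p_2^{\,r-2j}.
\]
A form kills $\langle\ell_{uv}^R\rangle_d$ exactly when it lies in $\langle\hat u,\hat v\rangle^{d-r}$. For a product of linear forms $\hat p$, this means that at least $d-r=r+j$ of the points $p$ lie on $\ell_{uv}$. For $F$, this holds on each of the four lines above. It fails on the line $p_1c$, which contains only $j$ of the points. So $\lambda_{p_1}=\lambda_c=\lambda_{p_3}=F$ is a nontrivial cocycle, and
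\[
\dim\calS^r_{\lfloor5r/2\rfloor}(\Delta)>L_{\lfloor5r/2\rfloor}\qquad\text{for every }r\geq1 .
\]
\end{example}

\begin{example}[Failure in degree $\lfloor3s/2\rfloor$]\label{ex:s}
Let $\Delta$ be a triangle $abc$ split at an interior point $o$. Take uniform smoothness $r$ and uniform supersmoothness $s\geq\max\{2,2r\}$, and let $d=\lfloor3s/2\rfloor$. The form $F=(\hat a\hat b\hat c)^{d-s}\hat a^{3s-2d}$ lies in $O_a(s)\cap O_b(s)\cap O_c(s)$, so $\lambda_o=F$ is a cocycle. Since $d>s\geq2r$, we have $(\fm_o^d)_d\subseteq\oJ(o)_d$. As $\hat o$ does not divide $F$, the cocycle is nontrivial, and the dimension exceeds $L_d$.
\end{example}

\section{Concluding remarks}\label{sec:conclusion}
Let $d(r)$ be the least degree from which Schumaker's formula holds on all triangulations of a disk. Corollary \ref{cor:classical} and Example \ref{ex:r} give
\[
\lfloor5r/2\rfloor<d(r)\leq3r+2-\lfloor r/1000\rfloor\qquad(r\geq1).
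\]
Several questions remain open.
\begin{itemize}
\item The constant $1000$ has not been optimized. We expect that $d(r)=5r/2+O(1)$, but we cannot prove it. Our argument needs $3r-d$ to be a small fraction of $r$, because the operator $P$ raises the order of smoothness by about $4(3r-d)$.
\item For $r<1000$ and arbitrary triangulations, the bound $d(r)\leq3r+1$ of Wu and Deng \cite{WD3} remains the best known. In particular we do not settle their question on $\calS^2_6(\Delta)$ \cite{WD2}.
\item When $s$ is large compared with $r$, Theorem \ref{thm:main}(i) and Example \ref{ex:s} place the threshold for $L_d$ between $3s/2$ and $(5s+2)/3$, up to rounding. The upper value comes from Lemma \ref{lem:stress}, and we do not know whether it can be lowered.
\end{itemize}

\end{document}
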